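# Learning Automata over Arbitrary Pomsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that learns deterministic DAG automata from membership and equivalence queries. These automata read pomsets that need not be series-parallel, with no bound on width or treewidth. It follows that deterministic asynchronous automata and communicating automata with unbounded channels can be learned without state explosion, provided that queries may run several interacting sessions of the system. We then show that polynomially many sessions are necessary if one-way functions exist.

## 1 Introduction

Active automata learning builds a model of a black box by experimenting with it. In Angluin's setting [1], a learner may ask whether a behaviour is accepted and whether a proposed model is correct. Her algorithm $\mathtt{L}^\star$ runs in time polynomial in the minimal deterministic automaton and the counterexamples. For a concurrent system this guarantee is weak, because that automaton lists global states. Their number can be exponential in the number of processes, and infinite when channels are unbounded.

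Van Heerdt, Kappé, Rot and Silva [16] took partially ordered multisets (pomsets) as behaviours and adapted $\mathtt{L}^\star$ to finite bimonoids. They noted two limits of their method. First, bimonoids only describe series-parallel pomsets, which excludes the "N-shapes" created by message passing; they left the learning of such languages open. Second, a bimonoid is usually much larger than an automaton for the same language. Muscholl and Walukiewicz [20] later identified a main obstacle to learning distributed automata directly: a language can have several minimal distributed implementations, none of them canonical.

In this paper we overcome both limits for *deterministic DAG automata*. Such an automaton is a Petri net that reads the Hasse diagram of a pomset, or any other acyclic diagram of events. Each edge carries a hidden message, and each event computes its outgoing messages from its incoming ones. We learn an automaton with $n$ states and $t$ transitions using at most $n+t+1$ equivalence queries, in time polynomial in $n$, $t$ and the size of the counterexamples (Theorem 17). The polynomial does not depend on width, treewidth or degree. No hypothesis is larger than the minimal automaton, and the last one is that automaton (Theorem 18).

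The key idea is to classify single messages instead of prefixes. A prefix of a pomset may have many pending messages, so there are too many classes of prefixes. A single message cannot be tested in isolation, since all other messages must still be consumed. It can, however, be *exchanged* with a message of another accepted execution, and if the result is rejected then the two messages differ. The main difficulty is to trace a wrongly accepted pomset, of arbitrary shape, to a single wrong identification of messages. We do so by assembling that pomset, one exchange at a time, from events of accepted executions.

For a distributed system, these experiments run several *sessions* side by side and let them interact. With such membership queries, and with ordinary executions as counterexamples, we learn all deterministic asynchronous automata and all deterministic communicating automata in polynomial time (Corollary 19). The extra sessions cannot be avoided. For some $\varepsilon>0$, a learner limited to $N^\varepsilon$ sessions on instances of size $N$ would learn arbitrary Boolean circuits (Theorem 21).

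After a review of related work, Section 2 introduces the automata and the exchange operation. Section 3 presents and analyses the algorithm. Section 4 treats distributed systems and the lower bound, and Section 5 lists open questions. Two technical proofs are in the appendices.

*Related Work.* The algorithm of [16] was improved by Pommellet et al. [21], still for series-parallel pomsets and bimonoids. Learners for communicating automata with bounded channels [6] and for workflow nets [11] go through the global state space. Muscholl and Walukiewicz [20] avoid that space for sound deterministic negotiations, using ordinary queries. We treat general deterministic systems using stronger queries. There is also work on compositional learning of finite products [17] and on broadcast protocols [12].

DAG automata go back to Kamimura and Slutzki [18]. We use the variant of Chiang et al. [8] and Blum and Drewes [5], which is closely related to the symmetric monoidal automata of Earnshaw and Sobociński [10]. The latter also explain how asynchronous automata fit this model. Blum and Drewes used edge swaps as a proof technique, and showed that a *given* deterministic DAG automaton has a unique minimal equivalent that can be computed in polynomial time. To our knowledge, no polynomial-time learning algorithm for these automata was known. Existing learners for graph languages address locally testable languages [19], order-preserving grammars [4], or clause systems with bounded interfaces [23].

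We borrow three ideas from other learning algorithms. Working with apartness and its cotransitivity comes from $L^\#$ [24], drawing states from positive counterexamples from Clark [9], and binary search in counterexamples from Rivest and Schapire [22]. Our lower bound is in the tradition of Angluin and Kharitonov [3], who proved hardness for intersections of finite automata. Its use of many replicas, few of which can be corrupted, resembles bounded-collusion cryptography [14].

## 2 DAG Automata

We fix a finite set $\Sigma$ of *actions* and a finite set of *ports*. Every port has a *sort*.

**Definition 1 (Diagram).** A *diagram* is a finite acyclic directed multigraph. Its vertices, called *events*, are labelled by actions. Every edge has an *out-port* and an *in-port* of the same sort, which is the sort of the edge. The *head* of an edge is its target together with its in-port. The *shape* of an event is its label together with the multiset of out-ports of its outgoing edges. The *size* of a diagram is its number of events and edges.

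A *pomset* is an isomorphism class of finite $\Sigma$-labelled posets, and we identify it with its Hasse diagram. For this purpose the ports are the actions, each of its own sort, and both ports of an edge are the label of its target. A diagram following this convention is a pomset exactly when it is *reduced*, meaning that every edge is the only path from its source to its target. We write $uv$ and $u\parallel v$ for sequential and parallel composition.

**Definition 2 (DAG automaton).** A *DAG automaton* $A=\langle Q,\Delta\rangle$ consists of a finite set $Q$ of sorted *states* and a finite set $\Delta$ of *transitions* $(\phi,a,\psi)$. Here $a\in\Sigma$, and $\phi,\psi$ are finite multisets of pairs of a port and a state of the same sort.

A *run* on a diagram assigns a state to each edge such that every event gives rise to a transition $(\phi,a,\psi)\in\Delta$: $a$ is its label, $\phi$ lists the in-ports and states of its incoming edges, and $\psi$ lists the out-ports and states of its outgoing edges. A diagram is *accepted* if it has a run.

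The automaton is *deterministic* if the following holds for all transitions $(\phi,a,\psi)$ and $(\phi,a,\psi')$, possibly equal, such that $\psi$ and $\psi'$ have the same multiset of ports: if $(\pi,q)\in\psi$ and $(\pi,q')\in\psi'$, then $q=q'$.

We write $|A|$ for the number of states plus the total length of the transitions. A deterministic automaton evaluates a diagram in topological order. An event *fires* if all its incoming edges have states and some transition matches these states and its shape. That transition then determines the states of its outgoing edges. The diagram is accepted exactly when every event fires. We write $\mathsf{st}_G(e)$ for the state given to an edge $e$ of $G$, if there is one, and omit $G$ when it is clear.

Deterministic word automata and bottom-up tree automata are the special cases in which diagrams are unions of chains or of trees, with end markers. The next example goes well beyond these. We omit ports in examples about pomsets.

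*Example 3.* Suppose each agent in a network chooses $\mathtt a$ or $\mathtt b$ and sends its choice to three checks $\mathtt c$. Each check compares the choices of two agents. The transitions are
$$(\emptyset,\mathtt a,\{q_a,q_a,q_a\}),\quad(\emptyset,\mathtt b,\{q_b,q_b,q_b\}),\quad(\{q_a,q_a\},\mathtt c,\emptyset),\quad(\{q_b,q_b\},\mathtt c,\emptyset).$$
In an accepted pomset, the agents and checks are the vertices and edges of a loopless cubic multigraph in which neighbours agree. The smallest non-empty examples are $u_a=(\mathtt a\parallel\mathtt a)(\mathtt c\parallel\mathtt c\parallel\mathtt c)$ and its counterpart $u_b$. The language contains N-shapes and has unbounded treewidth.

Our experiments are built with one operation.

**Definition 4 (Rewiring and crossing).** A *rewiring* of a diagram is a diagram obtained by permuting the heads of edges of equal sort. Edges keep their names, sources and out-ports. An edge is *moved* if the permutation does not fix it.

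Let $f$ and $g$ be edges of the same sort in diagrams $U$ and $V$. The *crossing* $(U,f)\times(V,g)$ is obtained from the disjoint union of $U$ and $V$ by exchanging the heads of $f$ and $g$.

No path in a crossing uses both $f$ and $g$. Indeed, to get from $f$ to $g$ it would have to lead, inside $V$, from the old target of $g$ to the source of $g$, and the other direction is symmetric. Hence a crossing is acyclic. Note also that rewiring preserves the shape of every event.

From now until Section 4 we fix a deterministic automaton $A$. States and acceptance refer to $A$ unless we say otherwise.

**Lemma 5 (Locality).** *Let $K$ be a rewiring of $G$, and let $X$ be a downward closed set of events of $G$ none of whose incoming edges is moved. Then every edge with source in $X$ has the same state in $K$ as in $G$.*

*Proof.* The events of $X$ have the same shapes and incoming edges in both diagrams, and those edges have their sources in $X$. The claim follows by induction along the order of $G$. ∎

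Let $f$ be an edge of an accepted diagram $U$. We say that $(U,f)$ *admits* a state $q$ if every event of $U$ still fires when the evaluation hands $q$, instead of $\mathsf{st}_U(f)$, to the target of $f$.

**Lemma 6 (Crossing).** *Let $U$ and $V$ be accepted, with edges $f$ and $g$ of the same sort.*

1. *In $(U,f)\times(V,g)$, the edges $f$ and $g$ keep their states. This crossing is accepted if and only if $(U,f)$ admits $\mathsf{st}_V(g)$ and $(V,g)$ admits $\mathsf{st}_U(f)$. In particular, it is accepted if the two states are equal.*
2. *Let $K$ be an accepted rewiring of the disjoint union of $U$ and another diagram, in which $f$ is the only moved edge of $U$. If $h$ is the edge that takes over the head of $f$, then $(U,f)$ admits $\mathsf{st}_K(h)$.*

*Proof.* For (1), apply Lemma 5 to the events at or below the sources of $f$ and $g$. The evaluation of the crossing then consists of the two evaluations in the definition of admitting. For (2), all incoming edges of events of $U$ are as in $U$, except that $h$ replaces $f$. By determinism, the run on $K$ agrees on these events with the evaluation that hands $\mathsf{st}_K(h)$ to the target of $f$. ∎

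A rejected crossing of accepted diagrams thus proves that two states differ. An accepted crossing does not prove that they are equal.

*Example 7.* Extend Example 3 so that a check followed by $\mathtt d$ is waived: add $(\{r\},\mathtt d,\emptyset)$, and $(\{q,q'\},\mathtt c,\{r\})$ for all $q,q'\in\{q_a,q_b\}$. Let $v_a=(\mathtt a\parallel\mathtt a)(\mathtt{cd}\parallel\mathtt{cd}\parallel\mathtt{cd})$ and define $v_b$ likewise. At edges into $\mathtt c$, crossing $u_a$ with $v_a$ succeeds, and so does crossing $v_a$ with $v_b$. Crossing $u_a$ with $v_b$ fails. The outcome of a crossing is therefore not determined by the two states, and cannot serve as an entry in an ordinary observation table.

## 3 Learning DAG Automata

The teacher knows $A$ and a class $\mathcal U$ of diagrams, for instance all diagrams or all pomsets. A *membership query* asks whether $A$ accepts a diagram. An *equivalence query* submits an automaton $H$. The teacher answers *yes* if $H$ and $A$ agree on $\mathcal U$, and otherwise returns a *counterexample* in $\mathcal U$ on which they differ. The counterexample is *positive* if $A$ accepts it, and *negative* otherwise. All diagrams are written out explicitly.

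### 3.1 Apartness Table

The learner keeps the set $S$ of positive counterexamples received so far, which we regard as pairwise disjoint. We call them *sample diagrams*, and speak likewise of sample events and sample edges. The learner cannot see the states of sample edges, but it collects evidence that some of them differ.

**Definition 8 (Certificate).** A *certificate* for sample edges $e,e'$ of the same sort is a pair $(U,f),(V,g)$ such that

- $U$ and $V$ are accepted,
- $\mathsf{st}_U(f)=\mathsf{st}(e)$ and $\mathsf{st}_V(g)=\mathsf{st}(e')$, and
- $(U,f)\times(V,g)$ is rejected.

The second condition will always hold by construction. By Lemma 6, a certificate implies $\mathsf{st}(e)\ne\mathsf{st}(e')$. More precisely,
$$(U,f)\text{ does not admit }\mathsf{st}(e'),\quad\text{or}\quad(V,g)\text{ does not admit }\mathsf{st}(e).\tag{$*$}$$
The learner need not know which of the two is the case.

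**Definition 9 (Apartness table).** An *apartness table* consists of $S$ and certificates for some unordered pairs of sample edges. These pairs are called *apart*. We write $e\sim e'$ if $e$ and $e'$ have the same sort and are not apart.

The table is *transitive* if $\sim$ is transitive. It is *consistent* if the following holds for all sample events $x,y$ of the same shape. Suppose their incoming edges can be listed as $e_1,\dots,e_k$ and $e'_1,\dots,e'_k$ such that $e_j\sim e'_j$ and $e_j,e_j'$ have the same in-port, for all $j$. Then $o\sim o'$ for all edges $o$ leaving $x$ and $o'$ leaving $y$ with the same out-port.

In a transitive table, $\sim$ is an equivalence relation. We then define the *hypothesis* $H$ as follows. Its states are the classes of $\sim$. Its transitions are the triples that arise at sample events when each edge is assigned its class.

**Lemma 10 (Hypothesis).** *The hypothesis of a transitive and consistent table is deterministic.*

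*Proof.* Let two transitions arise from sample events $x$ and $y$, and suppose they have the same inputs, label and multiset of out-ports. Then $x$ and $y$ satisfy the premise of consistency. Its conclusion is the condition in Definition 2. ∎

### 3.2 The Learning Algorithm

We now show that a failure of transitivity, a failure of consistency and a negative counterexample each yield a new certificate. Let $m\ge2$ bound the size of all counterexamples so far. We use binary search in the following form: if a sequence of diagrams starts with an accepted one and ends with a rejected one, then logarithmically many queries find an accepted diagram whose successor is rejected.

**Lemma 11 (Fixing transitivity).** *Given a certificate for $e,e'$ and a sample edge $h$ of the same sort, four membership queries suffice to find a certificate for $e,h$ or for $h,e'$.*

*Proof.* Let $(U,f),(V,g)$ be the certificate, and let $D$ be the sample diagram containing $h$. Query
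$$U'=(U,f)\times(D,h)\qquad\text{and}\qquad V'=(V,g)\times(D,h).$$
If either is rejected, its two factors form the required certificate.

Otherwise both are accepted, and $h$ has state $\mathsf{st}(h)$ in both. Query $(U',h)\times(V,g)$ and $(U,f)\times(V',h)$. In the first, $g$ takes over the original head of $f$. If it is accepted, then $(U,f)$ admits $\mathsf{st}(e')$ by Lemma 6. Likewise, if the second is accepted, then $(V,g)$ admits $\mathsf{st}(e)$. By $(*)$ one of the two is rejected, and its factors form the required certificate. ∎

**Lemma 12 (Fixing consistency).** *Let $x,y$ be sample events of the same shape, with incoming edges $e_1,\dots,e_k$ and $e'_1,\dots,e'_k$, where $e_j$ and $e'_j$ have the same in-port. Let $o$ and $o'$ leave $x$ and $y$ with the same out-port. Given a certificate for $o,o'$, one can find a certificate for some pair $e_j,e'_j$ with $\mathcal O(\log m)$ membership queries.*

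*Proof.* Let $(U,f),(V,g)$ be the certificate, and let $C$ and $D$ be the sample diagrams containing $x$ and $y$. Using a fresh copy of $D$ at each step, put
$$K_0=(C,o)\times(U,f),\qquad K_j=(K_{j-1},e_j)\times(D,e'_j)\quad(1\le j\le k).$$
The diagram $K_0$ is accepted, since $o$ and $f$ have the same state. Apply Lemma 5 to the events strictly below $x$ in $C$ and strictly below $y$ in the copies of $D$. It shows that the edges $e_1,\dots,e_k$ and all copies of $e'_1,\dots,e'_k$ have their original states in every $K_j$.

In $K_k$, therefore, $x$ receives the states that $y$ receives in $D$, at the same ports. Since $x$ and $y$ have the same shape, $o$ has state $\mathsf{st}(o')$ in $K_k$. If $K_k$ is accepted, Lemma 6(2) shows that $(U,f)$ admits $\mathsf{st}(o')$.

Define $K'_0,\dots,K'_k$ symmetrically, starting from $(D,o')\times(V,g)$. If $K'_k$ is accepted, then $(V,g)$ admits $\mathsf{st}(o)$. By $(*)$, one of $K_k$ and $K'_k$ is rejected, say $K_k$. Binary search finds $j$ such that $K_{j-1}$ is accepted and $K_j$ is rejected. Then $(K_{j-1},e_j),(D,e'_j)$ is a certificate for $e_j,e'_j$. ∎

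The next lemma is the central step. A negative counterexample $C$ has no useful decomposition in general, and every diagram that has $C$ as a summand is rejected. We therefore start from accepted diagrams, one for each event of $C$, and pull a copy of $C$ out of them. We work from the end of $C$ towards its beginning, so that the two edges being exchanged always still carry their original states.

**Lemma 13 (Processing a negative counterexample).** *Let $H$ be the hypothesis of a transitive and consistent table, and let $C$ be a negative counterexample. With $\mathcal O(\log m)$ membership queries one can find a certificate for two sample edges in the same class.*

*Proof.* Consider the run of $H$ on $C$. The transition used at an event $v$ of $C$ arises from some sample event. Let $D_v$ be a fresh copy of the sample diagram containing that event, and let $x_v$ be the event in this copy. It has the label of $v$. Its incoming and outgoing edges correspond bijectively to those of $v$, preserving the ports at the event and the states of $H$.

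Each edge $c$ of $C$, from $u$ to $v$, thus determines an edge $o_c$ leaving $x_u$ and an edge $i_c$ entering $x_v$. These two are copies of sample edges in the same class. All the edges $o_c$ and $i_c$ are distinct.

List the edges of $C$ as $c_1,\dots,c_k$, in reverse topological order of their sources. Then the edges leaving an event precede those entering it. Let $G_0$ be the disjoint union of the $D_v$. Obtain $G_j$ from $G_{j-1}$ by exchanging the heads of $o_{c_j}$ and $i_{c_j}$.

*Each $G_j$ is acyclic.* Call the events $x_v$ *marked*. Call any other event of $D_v$ *upper* if it is above $x_v$ in $D_v$, and *lower* otherwise. After the exchange for an edge $c$ from $u$ to $v$, the edge $o_c$ runs from $x_u$ to $x_v$, and $i_c$ runs from a lower event of $D_v$ to an upper event of $D_u$. So no edge of $G_j$ goes backwards in the order lower, marked, upper. The edges among lower events and among upper events are those of $G_0$. The edges among marked events are copies of $c_1,\dots,c_j$. Hence there is no cycle.

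*Some exchange turns acceptance into rejection.* The diagram $G_0$ is accepted. In $G_k$ the marked events form a copy of $C$ that is disconnected from the rest, so $G_k$ is rejected. Binary search finds $j$ such that $W=G_{j-1}$ is accepted and $G_j$ is rejected.

Let $c_j$ run from $u$ to $v$. Write $o=o_{c_j}$ and $i=i_{c_j}$, and let $q$ and $q'$ be their states in $G_0$. The lower events together with $x_u$ form a downward closed set $Z$, which contains the sources of $o$ and $i$. By our ordering of the edges of $C$, no edge entering an event of $Z$ is moved in $W$ or in $G_j$. By Lemma 5, $o$ and $i$ have states $q$ and $q'$ in both diagrams.

*This exchange yields a certificate.* Query $X=(W,o)\times(W,i)$. If it is rejected, its factors form a certificate for the sample edges of which $o$ and $i$ are copies. Otherwise consider
$$Y=(X,i)\times(W,o),$$
where $i$ is taken in the first copy of $W$ in $X$. By Lemma 5, applied to the copies of $Z$, all copies of $o$ have state $q$ and all copies of $i$ have state $q'$, both in $X$ and in $Y$. In the first copy of $W$ in $Y$, the original head of $o$ therefore receives $q'$, and that of $i$ receives $q$, just as in $G_j$. A run on $Y$ would thus restrict to a run on $G_j$. So $Y$ is rejected, and its factors form the required certificate. ∎

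**Algorithm 1.** The DAG automaton learning algorithm.

```
 1  S ← ∅, with no certificates
 2  loop
 3      while the table is not transitive or not consistent
 4          if the table is not transitive
 5              find e ~ h ~ e' such that e and e' are apart
 6              store the certificate given by Lemma 11
 7          else
 8              find x, y, o, o' and lists of edges violating consistency
 9              store the certificate given by Lemma 12
10      construct the hypothesis H and submit it
11      if the teacher answers yes, return H
12      let C be the counterexample
13      if H rejects C, then S ← S ∪ {C}
14      else store the certificate given by Lemma 13
```

*Example 14.* Take the automaton of Example 3, and suppose the first two counterexamples are $u_a$ and $u_b$. No edges are apart yet, so the hypothesis has one state and wrongly accepts $(\mathtt a\parallel\mathtt b)(\mathtt c\parallel\mathtt c\parallel\mathtt c)$. To process this pomset, we may take a copy of $u_b$ for the event $\mathtt b$ and a copy of $u_a$ for each other event. Exchanges for edges leaving $\mathtt a$ are harmless, and the first exchange for an edge leaving $\mathtt b$ causes rejection. Thus an edge of $u_b$ becomes apart from an edge of $u_a$. Restoring transitivity then splits the class in two, and the next hypothesis is correct.

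### 3.3 Termination and Query Complexity

The analysis rests on the fact that every hypothesis is a quotient of a part of the target. Let $Q_S$ and $\Delta_S$ be the states and transitions of $A$ that occur in its runs on sample diagrams.

**Lemma 15 (Quotient).** *In a transitive table, sending $\mathsf{st}(e)$ to the class of $e$ defines a surjection $\eta$ from $Q_S$ to the states of $H$. The transitions of $H$ are the images of those in $\Delta_S$ under $\eta$.*

*Proof.* Sample edges with the same state have the same sort and no certificate, so they lie in the same class. Hence $\eta$ is well defined. The rest is the definition of $H$. ∎

When learning a pomset language, we must also know that the teacher can understand our queries. The following is proved in Appendix A.

**Lemma 16 (Invariant).** *If all counterexamples are pomsets, then so are all membership queries.*

**Theorem 17 (Polynomial-time learning).** *Let $A$ be a deterministic DAG automaton with $n$ states and $t$ transitions, and let $m\geq 2$ bound the size of the counterexamples. Algorithm 1 returns a deterministic DAG automaton that agrees with $A$ on $\mathcal U$. It uses*

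- *at most $n+t+1$ equivalence queries,*
- *$\mathcal O(t^2m^2\log m)$ membership queries, each a rewiring of a disjoint union of $\mathcal O(t^2m^3)$ copies of positive counterexamples, and*
- *time polynomial in $n$, $t$ and $m$.*

*If $\mathcal U$ consists of pomsets, then all membership queries are pomsets.*

*Proof.* Every stored certificate concerns a pair that was not yet apart. The inner loop does not change $S$, so it terminates. Every submitted hypothesis is deterministic by Lemma 10.

Let $C$ be a positive counterexample. If the run of $A$ on $C$ used only transitions in $\Delta_S$, then its image under $\eta$ would be a run of $H$, by Lemma 15. Adding $C$ to $S$ therefore enlarges $\Delta_S$. So there are at most $t$ positive counterexamples.

Edges that are apart stay apart, so edges in different classes of one hypothesis are in different classes of all later ones. A negative counterexample separates two edges of one class, so the next hypothesis has more states. By Lemma 15 this happens at most $n$ times. Hence the teacher answers *yes* after at most $n+t+1$ equivalence queries.

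There are at most $tm$ sample edges, and thus at most $t^2m^2$ certificates. Each costs $\mathcal O(\log m)$ membership queries.

All queries and certificates are built from copies of sample diagrams. Call the number of copies their *weight*. Lemma 13 uses weight at most $3m$. Lemma 11 exceeds the weight of the given certificate by at most one, and Lemma 12 by at most $k+1\le m$. By induction, the $j$-th certificate and the queries used to find it have weight at most $(j+2)m$. This gives the stated bound.

It remains to account for the work between queries. Transitivity is checked on triples of edges. Once it holds, consistency is checked by comparing multisets of ports and classes at pairs of events. Runs of the deterministic hypothesis are found by evaluation. All of this takes polynomial time. The last claim is Lemma 16. ∎

Equivalence queries can be replaced by random sampling in the usual way [2]. Deterministic DAG automata are therefore also PAC learnable with membership queries, under every distribution.

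### 3.4 Minimality of Hypotheses

Lemma 15 applies to every automaton that explains the teacher's answers. This gives minimality without any further checks on the table.

**Theorem 18 (Minimality).** *Let $\mathcal U$ be the class of all diagrams or of all pomsets, and let $B$ be any deterministic DAG automaton that agrees with $A$ on $\mathcal U$. No hypothesis has more states or more transitions than $B$. If $B$ has the same numbers of states and transitions as the final hypothesis, then the two are isomorphic.*

*Proof.* All membership queries lie in $\mathcal U$, by Lemma 16 in the case of pomsets. The execution of the algorithm is therefore also an execution with target $B$, and Lemma 15 for $B$ gives the first claim. If the numbers are equal, then $Q_S$ and $\Delta_S$ must exhaust $B$, and $\eta$ must be a bijection. So $\eta$ is an isomorphism. ∎

## 4 Application to Distributed Systems

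A DAG automaton has no global initial state, so any number of sessions can start within one diagram. Distributed systems are usually described by a single session. We first explain what Theorem 17 says about such systems, and then show that access to many sessions is what makes them learnable.

### 4.1 Learning with Many Sessions

A *deterministic asynchronous automaton* [27] has finitely many processes, each with finitely many local states and an initial state. Every action involves a fixed non-empty set of processes and updates their states by a partial function. These functions and the accepting tuples of states are listed explicitly.

This is a deterministic DAG automaton with one port, of its own sort, for each process. An event has one incoming and one outgoing edge for each process involved in its action. A new *start* action emits the initial states of all processes, and a new *end* action consumes an accepting tuple. If acceptance is instead local, we use one end action per process.

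In a *deterministic communicating automaton* [7], finite-state processes perform internal actions, sends and receives over unbounded channels. Message contents come from a finite set and are hidden from the observer. The action, the local state and any received content determine the next local state and any sent content. To obtain a DAG automaton we add one port, of its own sort, for each channel. A send event has an extra outgoing edge of that sort, and a receive event has an extra incoming one.

For both models, an *$r$-session execution* is a diagram with $r$ start events in which every event has the ports prescribed by its action. It describes $r$ copies of each process. An action may synchronise any copies of its participants, and messages may be delivered to any copy of their addressee, in any order. The *ordinary executions* are the one-session executions that respect the order of messages on each channel. These are the Mazurkiewicz traces and the message sequence charts, respectively.

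**Corollary 19.** *Deterministic asynchronous automata and deterministic communicating automata can be learned from membership queries on multi-session executions and equivalence queries on ordinary executions. The running time is polynomial in the description of the system and the size of the counterexamples. Every hypothesis is a system of the same kind that is no larger than the target.*

*Proof.* Apply Theorem 17 with $\mathcal U$ the class of ordinary executions. Rewiring preserves the ports at every event, so all membership queries are multi-session executions. The first hypothesis stands for a system that accepts nothing. By Lemmas 10 and 15, each later one is a deterministic, sort-preserving quotient of a part of the target that includes the start transition. It is therefore a system of the same kind. ∎

*Example 20.* Muscholl and Walukiewicz [20] illustrate the lack of canonical forms with two processes that test whether a shared action occurs a multiple of 15 times. The processes may count modulo 3 and modulo 5. Alternatively, they may store the two low bits and the two high bits of a counter modulo 15.

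Two sessions tell these implementations apart. Let $P,P'$ be the copies of the first process and $R,R'$ those of the second. Synchronise $P$ with $R$ three times, then $P'$ with $R$ twice, and then $P'$ with $R'$ ten times. The first implementation accepts. The second rejects, because $P$ ends with low bits $11$.

### 4.2 Hardness with Few Sessions

Suppose now that counterexamples are pomsets with one minimal event, and count the minimal events of a query as its sessions. Put $N=|\Sigma|+|A|+m$, where $m$ is the size of the largest counterexample so far. Algorithm 1 uses $N^{\mathcal O(1)}$ sessions. This is optimal up to the exponent.

**Theorem 21 (Many sessions are necessary).** *There is an $\varepsilon>0$ such that the following holds if one-way functions exist. Let $\mathcal U$ be the class of pomsets with one minimal event. No randomised algorithm learns all deterministic DAG automata on $\mathcal U$ in time polynomial in $N$ using only membership queries on pomsets with at most $N^\varepsilon$ minimal events. This holds for any representation of hypotheses that can be evaluated in polynomial time.*

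We will hide a circuit in a system whose sessions cannot usefully be mixed. Each session evaluates many replicas of the circuit and takes a vote. Every replica tags its wires with its own hash of the input. If there are few sessions, then few hashes have collisions, so few replicas can be tampered with. The distribution of the input to the replicas can also be tampered with, and we protect it by a grid of comparisons.

*The base graph.* Fix $1\le d\le s$ and $k\ge1$. Let $F\colon\{0,1\}^d\to\{0,1\}$ be computed by a circuit with at most $s$ binary gates. We may assume that the wiring of the circuit depends only on $d$ and $s$, so that only the functions of its gates depend on $F$ (cf. [25]). To achieve this with $\mathcal O(s^2)$ gates, select each argument of each original gate by a chain of gates that runs past all earlier values, each keeping its left or its right argument.

Choose a prime $p$ with $4k^3d^2<p\le8k^3d^2$. For $0\le i<p$ and a binary word $w$, define
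$$h_i(w)=\sum_{\tau=1}^{|w|}w_\tau\,i^{\tau-1}\bmod p .$$
Two different words of length $\ell$ have the same hash for fewer than $\ell$ values of $i$. The directed graph $\Gamma$ consists of:

- *cells* $(\tau,i,j)$ for $1\le\tau\le2d$ and $0\le i,j<p$, with an edge for each increase of one coordinate by one;
- for each $i$, a *replica* of the circuit, whose $\tau$-th input is the cell $(d+\tau,i,i)$;
- a path of *counters* $z_0\to\dots\to z_{p-1}$, with an edge from the output gate of replica $i$ to $z_i$.

This graph is acyclic, and $(1,0,0)$ is its only node without incoming edges.

*Lifts.* An *$r$-fold lift* has $r$ copies of each node of $\Gamma$. For each edge of $\Gamma$ it has a perfect matching between the copies of its two ends. Each copy of a cell also carries a bit. We view a lift as a pomset by placing an extra event in the middle of every edge, which makes the graph reduced. Each event is labelled by the node or edge of $\Gamma$ that it copies, and by its bit if it has one. This pomset has $r$ minimal events.

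The copies of the path $(1,i,j)\to\dots\to(2d,i,j)$ form $r$ disjoint paths, the *threads over $(i,j)$*. Each thread spells a word of length $2d$. For a copy $v$ of a cell, let $b(v)$ be its bit and $w(v)$ the word spelled by its thread strictly before $v$. The *tag* of a copy of $(d+\tau,i,i)$ is the value of $h_i$ on the first $d$ bits of its thread. A copy of a gate inherits the tag of its left argument. A lift is *coherent* if:

- **(C1)** Whenever an edge from $v$ to $v'$ copies $(\tau,i,j)\to(\tau,i,j+1)$, we have $b(v)=b(v')$ and $h_i(w(v))=h_i(w(v'))$. The same holds with $h_j$ for copies of $(\tau,i,j)\to(\tau,i+1,j)$.
- **(C2)** If a thread over $(i,i)$ spells $xy$ with $|x|=|y|=d$, then $h_i(x)=h_i(y)$.
- **(C3)** The two arguments of every copy of a gate have the same tag.

Neither the alphabet nor coherence depends on $F$.

Now evaluate the copies of the gates on the bits of the cells. The copies of the counters form $r$ disjoint paths, and each path is attached to one copy of the output gate of each replica. The *count* of a path is the number of these outputs that are $0$. Let $\mathcal L_F$ be the set of coherent lifts, including the empty one, in which all counts are below $p/(2k)$. The next lemma is proved in Appendix B.

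**Lemma 22.** *$\mathcal L_F$ is the pomset language of a deterministic DAG automaton of size polynomial in $s$ and $k$.*

**Lemma 23 (Decoding).** *For every coherent $r$-fold lift with $1\le r\le k$, there is a multiset $X$ of $r$ words in $\{0,1\}^d$ with the following properties.*

1. *For more than $p/2$ values of $i$, the threads over $(i,i)$ spell exactly the words $xx$ with $x\in X$, counted with multiplicity.*
2. *The lift belongs to $\mathcal L_F$ if and only if $F(x)=1$ for all $x\in X$.*

*Proof.* For $0\le\tau\le2d$ we construct decreasing sets $J_\tau\subseteq\{0,\dots,p-1\}$ and multisets $Y_\tau$ such that:

- at most $\tau k^2d$ indices lie outside $J_\tau$;
- for all $i,j\in J_\tau$, the prefixes of length $\tau$ of the threads over $(i,j)$ form $Y_\tau$;
- for all $i\in J_\tau$, the hash $h_i$ separates the different words in $Y_\tau$.

For $\tau=0$, take all indices and $r$ copies of the empty word.

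For the step, fix $i\in J_\tau$ and consider the multiset of pairs $(h_i(w(v)),b(v))$, where $v$ ranges over the copies of $(\tau+1,i,j)$. By (C1), this multiset is the same for all $j$, including those outside $J_\tau$. For $j\in J_\tau$, each $w(v)$ lies in $Y_\tau$ and is determined by its hash. So the multiset of prefixes of length $\tau+1$ over $(i,j)$ is the same for all $j\in J_\tau$. By symmetry it is also independent of $i\in J_\tau$, and we call it $Y_{\tau+1}$. It contains at most $k^2/2$ pairs of different words, and each pair collides under fewer than $2d$ hashes. Removing the indices of these hashes gives $J_{\tau+1}$.

Let $J=J_{2d}$ and $X=Y_d$. At most $2k^2d^2<p/(2k)$ indices lie outside $J$, so $|J|>p/2>d$. If $xy\in Y_{2d}$ with $|x|=|y|$, then (C2) gives $h_i(x)=h_i(y)$ for all $i\in J$, and hence $x=y$. This proves (1).

Fix $i\in J$. A copy of the $\tau$-th input of replica $i$ lies on a thread $xx$, and has tag $h_i(x)$ and bit $x_\tau$. Since $J\subseteq J_d$, the tag determines $x\in X$. The edges of the lift form perfect matchings, so by induction the tags of the $r$ copies of any gate of replica $i$ form the multiset $h_i(X)$. By (C3) and induction, a copy with tag $h_i(x)$ has the value that its gate takes on input $x$. The outputs of replica $i$ are therefore the values $F(x)$ for $x\in X$.

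If all these values are $1$, only replicas outside $J$ contribute to the counts, so every count is below $p/(2k)$. Otherwise every replica in $J$ contributes to some count. The $r\le k$ counts then add up to more than $p/2$, so one of them exceeds $p/(2k)$. This proves (2). ∎

*Proof (of Theorem 21).* For $x\in\{0,1\}^d$, let $u_x$ be the one-fold lift in which every thread spells $xx$. It is coherent and lies in $\mathcal U$. By Lemma 23, it belongs to $\mathcal L_F$ exactly when $F(x)=1$.

Take $k=s\ge2$. By Lemma 22, there is a constant $c$ such that $N\le s^c$ when the target is the automaton for $\mathcal L_F$ and all counterexamples have the form $u_x$. Put $\varepsilon=1/c$. A learner as in the theorem then asks only queries with at most $k$ minimal events. We use it to learn $F$ from membership queries and random examples.

To answer a membership query on a non-empty pomset, first check whether it is a coherent lift, and answer *no* if it is not. This takes polynomial time and does not involve $F$. Otherwise, compute $X$ by a majority vote, using Lemma 23(1). By Lemma 23(2), at most $k$ queries to $F$ now give the answer.

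To answer an equivalence query, draw random examples $(x,F(x))$ and evaluate the hypothesis on the pomsets $u_x$. Return a misclassified $u_x$ if there is one, and otherwise stop. By the standard argument [2], this learns $F$ in the PAC sense in time polynomial in $s$.

If one-way functions exist, then so do pseudorandom functions with polynomial-size circuits [13,15]. Such functions cannot be learned in polynomial time, even with membership queries under the uniform distribution [13,26]. This is a contradiction. ∎

The proof also applies to both models of Corollary 19. For asynchronous automata, take the edges of $\Gamma$ as processes and its nodes, with their bits, as actions. Each process performs the action of its source and then that of its target, carrying one message between them. For communicating automata, take the nodes as processes and the edges as channels. Each process shows its bit, if any, by an internal action, receives once on each incoming channel, and sends once on each outgoing channel, in a fixed order. In both cases, an $r$-session execution that follows this pattern determines an $r$-fold lift, and all other executions are rejected.

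## 5 Discussion

The pomset languages learned here are incomparable with those recognised by bimonoids. Ours may contain N-shapes, but each is closed under parallel composition and has Hasse diagrams of bounded degree. A model in which an event combines any number of messages in a finite commutative monoid would remove the degree bound. Learning it would require keeping hypotheses consistent with equations, as in [16].

We have not tried to optimise the number of membership queries. The table stores a certificate for every pair of edges in different classes, and we expect that far fewer suffice. The exponent in the number of sessions also remains to be determined.

Determinism cannot simply be dropped. Nondeterministic word automata are DAG automata whose accepted diagrams are unions of chains, so extra sessions reveal nothing about them, and they are cryptographically hard to learn [3]. We do not know whether unambiguous DAG automata can be learned in polynomial time.

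Finally, Corollary 19 assumes a tester who can start copies of a system and route messages between them. Theorem 21 shows that, without this ability, some restriction on the system is needed. Sound negotiations [20] provide one such restriction. It would be useful to know which systems can be learned with two sessions, or with any fixed number.

## A Omitted Proof about the Algorithm

**Lemma 16.** *If all counterexamples are pomsets, then so are all membership queries.*

*Proof.* Edges of the same sort have targets with the same label, so rewiring preserves the convention on ports. Every query is built by crossings from sample diagrams and from the diagrams $G_j$ of Lemma 13. It therefore suffices to show that crossing preserves reducedness and that each $G_j$ is reduced.

Let $U$ and $V$ be reduced, and recall that no path of $(U,f)\times(V,g)$ uses both $f$ and $g$. A path between two events of $U$ thus uses neither, and is a path of $U$. A path from the source of $f$ to its new target must use $f$, and by acyclicity it consists of $f$ alone. The same holds for $V$ and $g$, so the crossing is reduced.

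Now consider $G_j$, where $C$ and all $D_v$ are reduced. An upper event reaches only upper events of its own copy. A marked event $x_v$ reaches only events in copies $D_w$ with $w\ge v$ in $C$. Every moved edge joins two different copies. Let $e$ be an edge and $\pi$ a path with the same ends. There are three cases.

- The edge $e$ is not moved and lies in $D_v$. A path can leave $D_v$ only for an upper event of another copy, or for some $x_w$ with $w>v$. In neither case can it return. So $\pi$ is a path of $D_v$, and $\pi=e$.
- The edge $e$ is a moved edge $o_c$. Then $\pi$ visits only marked events, so it copies a path of $C$. Hence $\pi=e$.
- The edge $e$ is a moved edge $i_c$, where $c$ runs from $u$ to $v$. The path $\pi$ starts at a lower event of $D_v$ and ends at an upper event of $D_u$. Since $u<v$, it visits neither $x_v$ nor an upper event of $D_v$. It therefore leaves $D_v$ by a moved edge $i_{c'}$, where $c'$ also runs from $u$ to $v$. As $C$ is reduced, $c'=c$. By acyclicity, $\pi=e$. ∎

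## B Omitted Proof about the Lower Bound

**Lemma 22.** *$\mathcal L_F$ is the pomset language of a deterministic DAG automaton of size polynomial in $s$ and $k$.*

*Proof.* The state of an edge records the labels of its source and target, and a message. An event thus sees the labels of its lower covers in its inputs, and those of its upper covers in its shape.

An event labelled by a node of $\Gamma$ fires only if its lower and upper covers correspond bijectively, through their labels, to the edges entering and leaving that node. An event labelled by an edge of $\Gamma$ fires only if it has exactly one lower and one upper cover, labelled by the source and target of that edge. It forwards its message unchanged. Since $\Gamma$ is connected, these conditions force all nodes to have the same number of copies. They therefore hold exactly for lifts.

The remaining messages are as follows.

- A cell $(\tau,i,j)$ sends four numbers along its thread. These are $h_i$ and $h_j$ of the prefix read so far, and $h_i$ of each of the two parts of that prefix that lie in the first and second half of the thread. It computes them from its label and the four numbers it receives, starting from zero.
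- Across the grid, a cell sends its bit and the hash mentioned in (C1). The receiving cell fires only if these agree with its own values.
- A cell $(2d,i,i)$ fires only if the hashes of the two halves agree, which is (C2).
- An input cell or a gate sends its tag and value to the gates or counter that it feeds. A gate fires only if the two tags it receives agree, which is (C3).
- A counter sends the number of zero outputs seen so far. The last counter fires only if this number is below $p/(2k)$.

This automaton is deterministic, and the pomsets it accepts are those of $\mathcal L_F$. The graph $\Gamma$ has size polynomial in $s$ and $k$, and a message consists of at most four numbers between $0$ and $p$. So there are polynomially many states. A transition has at most three inputs. It is determined by these inputs, its label, and at most one bit in the label of an upper cover. Hence there are polynomially many transitions, each of polynomial length. ∎
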